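\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathcal I}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\bf\Large Blowup solutions of the sinh-Poisson equation\\ without symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small
This article is about the limit $\varepsilon\to0$ in
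\[
-\Delta u=\varepsilon^2(e^u-e^{-u})\ \mbox{ in }\Omega\subset\R^2,\qquad u=0\ \mbox{ on }\partial\Omega .
\]
A blowup point carries the masses $(4\pi k(k+1),4\pi k(k-1))$ for an integer $k$. Grossi and Pistoia realized every $k$ in centrally symmetric domains. We determine what happens without symmetry. At such a point the regular part of the limit must have vanishing derivatives of orders $1,3,\dots,2|k|-1$. These conditions are exactly the local obstruction, and every non-degenerate configuration satisfying them is realized by the Dirichlet problem. Consequently, one-point blowup with arbitrarily large $k$ occurs only in centrally symmetric domains, each fixed $k$ occurs in some domains with no symmetry, and a generic domain admits only $k=\pm1$. We also show that the total masses of the Grossi--Pistoia solutions occur in every smooth simply connected domain, where generically they split into $k^2$ separate bubbles.}

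\medskip
\noindent{\bf MSC:} 35J61, 35B44, 37K10

\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded smooth domain in $\R^2=\C$ and let $\varepsilon>0$ be small. We are concerned with the sinh-Poisson equation
\begin{equation}\label{e:SP}
-\Delta u=\varepsilon^2(e^u-e^{-u})
\end{equation}
and with its Dirichlet problem
\begin{equation}\label{e:D}
u\mbox{ solves (\ref{e:SP}) in }\Omega,\qquad u=0\mbox{ on }\partial\Omega .
\end{equation}

Equation (\ref{e:SP}) has two classical origins. In fluid mechanics it is the mean field equation for point vortices of both signs \cite{JM}. In geometry it is the Gauss equation of surfaces of constant mean curvature, and blowup solutions of (\ref{e:D}) underlie the construction of Wente's tori \cite{We,Sp}.

Unlike the Liouville equation, (\ref{e:SP}) allows many bubbles of alternating signs to gather at one point. The known examples of this phenomenon all live in symmetric domains. Whether symmetry is a convenience of the proofs or a real requirement has, to our knowledge, remained open. We answer this question by finding the exact conditions that replace it.

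\subsection{Profile of Blowup Solutions and Earlier Work}

Let $G$ be the Dirichlet Green's function of $\Omega$, and let $\gamma(z,p)=G(z,p)+\frac1{2\pi}\ln|z-p|$.

\begin{definition}
A \emph{configuration} $(p,k)$ consists of distinct points $p_1,\dots,p_N\in\Omega$ and non-zero real numbers $k_1,\dots,k_N$, called \emph{multiplicities}. Solutions $u_\varepsilon$ of (\ref{e:D}), given along a sequence $\varepsilon\to0$, are \emph{blowup solutions} with this configuration if
\[
u_\varepsilon\to u_*:=8\pi\sum_{t=1}^Nk_tG(\cdot,p_t)\quad\mbox{in }C^1_{loc}(\Omega\setminus\{p_1,\dots,p_N\}).
\]
\end{definition}

By the Brezis--Merle estimate \cite{BM}, every sequence with bounded $\varepsilon^2\int_\Omega e^{|u_\varepsilon|}$ has a subsequence of this form, possibly with $N=0$. Following work of Spruck \cite{Sp} and Ohtsuka--Suzuki \cite{OS}, Jost, Wang, Ye and Zhou \cite{JWYZ} proved that $k_t\in\Z$ and
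\begin{equation}\label{e:mass}
\varepsilon^2\int_{D_r(p_t)}e^{\pm u_\varepsilon}\to4\pi k_t(k_t\pm1)\quad\mbox{for small }r>0;
\end{equation}
see also \cite{JWY}. They asked whether $|k_t|\ge2$ can occur. The Pohozaev identity locates the points. It gives $\nabla H_t(p_t)=0$, where
\begin{equation}\label{e:H}
H_t(z)=u_*(z)+4k_t\ln|z-p_t| .
\end{equation}
Equivalently, $p$ is a critical point of the vortex Hamiltonian
\[
\mathcal F_k(p)=\sum_tk_t^2\gamma(p_t,p_t)+\sum_{s\ne t}k_sk_tG(p_s,p_t).
\]

When all $k_t=\pm1$, stable critical points of $\mathcal F_k$ produce blowup solutions \cite{BP07}. With alternating signs, critical points were found in every domain for $N\le4$ \cite{BP07,BP15}, and in domains with an axis of symmetry for all $N$ \cite{BPW}.

Esposito and Wei \cite{EW} obtained multiplicity two for a Neumann problem in a disc. Grossi and Pistoia \cite{GP} then proved the following: \emph{if $0\in\Omega=-\Omega$, then (\ref{e:D}) has blowup solutions with the single point $0$ and any non-zero integer multiplicity.} Symmetry removes the non-radial kernels of the singular Liouville bubbles in their towers. It plays the same role for Toda and Liouville systems in \cite{MPW,BatP} and in the recent work \cite{HZ}.

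\subsection{Main Results}

Write $\partial=\partial_z$. The condition that replaces symmetry is
\begin{equation}\tag{$V$}\label{V}
k_t\in\Z\quad\mbox{and}\quad\partial^{2j-1}H_t(p_t)=0\quad\mbox{for }j=1,\dots,|k_t|,\ \ t=1,\dots,N.
\end{equation}
The case $j=1$ is the Pohozaev condition. Our first result involves no boundary condition.

\begin{theorem}\label{t:local}
Let $O\subset\C$ be a domain. Let $u_*$ be harmonic in $O\setminus\{p_1,\dots,p_N\}$, and suppose that, for some real numbers $k_t$, the functions (\ref{e:H}) are harmonic near $p_t$.
\begin{itemize}
\item[$(1)$] If smooth solutions of (\ref{e:SP}) in $O$ converge to $u_*$ in $C^1_{loc}(O\setminus\{p_1,\dots,p_N\})$ along a sequence $\varepsilon\to0$, then (\ref{V}) and (\ref{e:mass}) hold.
\item[$(2)$] If (\ref{V}) holds and $O$ is simply connected, then such solutions exist.
\end{itemize}
\end{theorem}

For the Dirichlet problem we need a non-degeneracy assumption. Suppose that $(p,k)$ satisfies (\ref{V}). Fix $t$ and put $\kappa=|k_t|$ and $\sigma_t=\operatorname{sign}k_t$. Let $P$ be meromorphic near $p_t$ with $|P|^2=e^{\sigma_tu_*}$. Let $\I$ denote the primitive whose Laurent series at $p_t$ has no constant term. Define
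\begin{equation}\label{e:down}
P_\kappa=P,\qquad R_j=\I P_j,\qquad P_{j-1}=R_j^2/P_j\qquad(j=\kappa,\dots,1).
\end{equation}
For $1\le m\le\kappa$ let $Z_{t,m}=Z_m^{(\kappa)}$, where
\begin{equation}\label{e:Z}
Z_m^{(m)}=2R_m,\qquad Z_m^{(j)}=-Z_m^{(j-1)}-2R_j\,\I\big(Z_m^{(j-1)}/P_{j-1}\big)\quad(j>m).
\end{equation}
We show in Section 2 that no logarithms appear and that $Z_{t,m}$ has a pole of order $2m-1$.

Let $K=\sum_t|k_t|$. For $c=(c_{t,m})\in\C^K$, let $v_c$ be the harmonic function in $\Omega\setminus\{p_1,\dots,p_N\}$ that vanishes on $\partial\Omega$ and has at each $p_t$ the same singular part as $\re\sum_mc_{t,m}Z_{t,m}$. Set
\[
(\mathcal Mc)_{t,j}=\partial^{2j-1}\Big(v_c-\re\sum_mc_{t,m}Z_{t,m}\Big)(p_t),\qquad j=1,\dots,|k_t| .
\]
\begin{itemize}
\item[$(A)$] The real-linear map $\mathcal M:\C^K\to\C^K$ is invertible.
\end{itemize}

\begin{theorem}\label{t:main}
If $(p,k)$ satisfies (\ref{V}) and $(A)$, then (\ref{e:D}) has solutions $u_\varepsilon$, defined for all small $\varepsilon>0$, such that $u_\varepsilon\to u_*$ in $C^1_{loc}(\overline\Omega\setminus\{p_1,\dots,p_N\})$. They satisfy (\ref{e:mass}).
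\end{theorem}

For one blowup point the conditions have a geometric meaning.

\begin{corollary}\label{c:one}
\begin{itemize}
\item[$(1)$] Problem (\ref{e:D}) has one-point blowup solutions of arbitrarily large multiplicity if and only if $\Omega$ is centrally symmetric about one of its points.
\item[$(2)$] Let $F(w)=p+w+\sum_{n\ge2}a_nw^n$ map the unit disc conformally onto $\Omega$, and let $k\ge1$. If there are blowup solutions with the single point $p$ and multiplicity $k$, then
\begin{equation}\label{e:even}
a_2=a_4=\dots=a_{2k}=0 .
\end{equation}
Conversely, there is a polynomial $\Pi_k$ in the real and imaginary parts of finitely many of the other coefficients, with $\Pi_k(0)\neq0$, such that these solutions exist whenever (\ref{e:even}) holds and $\Pi_k\ne0$.
\end{itemize}
\end{corollary}

In particular, (\ref{e:even}) is necessary and sufficient when $F-p$ is close enough to the identity, depending on $k$. So each multiplicity occurs in domains with no symmetry at all.

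Fix a bounded smooth domain $\Omega_0$. We say that a property holds for \emph{generic} $\Omega=\theta(\Omega_0)$ if it holds for a residual set of embeddings $\theta:\overline{\Omega}_0\to\R^2$ in the $C^\infty$ topology.

\begin{theorem}\label{t:generic}
For generic $\Omega$, all blowup solutions of (\ref{e:D}) have $k_t=\pm1$ for every $t$.
\end{theorem}

The last result describes what becomes of the masses in \cite{GP} when symmetry is lost.

\begin{theorem}\label{t:split}
Let $\Omega$ be simply connected and let $k\ge1$ be an integer. For all small $\varepsilon$, Problem (\ref{e:D}) has solutions with
\[
\varepsilon^2\int_\Omega e^{\pm u_\varepsilon}\to4\pi k(k\pm1).
\]
For generic simply connected $\Omega$ they blow up, along subsequences, at exactly $k^2$ points. Of these, $k(k+1)/2$ have multiplicity $1$ and $k(k-1)/2$ have multiplicity $-1$. In particular, the corresponding Hamiltonian of $k^2$ vortices has a critical point.
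\end{theorem}

\begin{remark}
When all $k_t=\pm1$, the function $Z_{t,1}$ is a multiple of $\partial u_*$ up to $O(|z-p_t|^2)$, and $(A)$ says that the Hessian of $\mathcal F_k$ is invertible. We do not decide which degenerate configurations are realized by (\ref{e:D}). Nor do we describe how the bubbles are arranged inside a blowup point.
\end{remark}

\begin{remark}
Conditions on higher derivatives also govern blowup at a quantized singular source of the Liouville equation; see \cite{DWZ}. There the source is prescribed, whereas here the solution creates it.
\end{remark}

The presentation of our construction follows the work of Cheng, Li and Zhang \cite{CLZ} on Liouville systems. They start from necessary conditions that go beyond the Pohozaev identity. They then show that these conditions suffice, by a Lyapunov--Schmidt reduction in which the correction near each blowup point is split by Fourier frequency. Three obstacles arise for (\ref{e:SP}).

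First, the necessary conditions have to be found. We obtain them by passing to the limit in the classical Lax pair of (\ref{e:SP}) on a circle around $p_t$. The limit is a complex ODE without monodromy, to which a criterion of Duistermaat and Gr\"unbaum \cite{DG} applies.

Second, the bubbles at one point live on very different scales, so it is hard to make a sum of bubbles accurate enough. We use exact local solutions instead. They come from the loop group method of Dorfmeister, Pedit and Wu \cite{DPW} with meromorphic data, whose poles are removed by gauge transformations as in Dorfmeister--Haak \cite{DH}.

Third, the frequencies $1,3,\dots,2|k_t|-1$ are all obstructed, and translations account only for the first. The missing parameters are the integration constants of a Darboux chain, as for the Adler--Moser polynomials \cite{AM}. The gluing itself matches Cauchy data on circles, in the spirit of Baraket--Pacard \cite{BaPa}.

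\subsection{Notations}
\begin{itemize}
\item $D_r(p)$ is the open disc with center $p$ and radius $r$, and $\D=D_1(0)$.
\item In local arguments we take $p_t=0$ and drop the index $t$.
\item $\eta=\varepsilon/\sqrt8$. The conjugate transpose of a matrix $M$ is $M^*$, and
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A(P)=\begin{pmatrix}0&P\\1/P&0\end{pmatrix}.
\]
\end{itemize}

\section{The Lyapunov--Schmidt Reduction}

\subsection{The Limit System and Its Monodromy}

Let $f=-k/z+g$, where $k\in\R$ and $g=\sum_{n\ge0}g_nz^n$ is holomorphic near $0$. Our limit system is
\begin{equation}\label{e:L}
\psi_1'=f\psi_1+\zeta\psi_2,\qquad\psi_2'=\zeta\psi_1-f\psi_2,\qquad\zeta\in\C .
\end{equation}
The next lemma is the criterion of \cite{DG} in first order form; compare \cite{Ve}. We include the proof.

\begin{lemma}\label{l:DG}
All solutions of (\ref{e:L}) are single-valued around $0$ for every $\zeta$ if and only if $k\in\Z$ and $g_{2j}=0$ for $0\le j<|k|$.
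\end{lemma}

\pf For $\zeta=0$ the solutions are single-valued exactly when $k\in\Z$. Exchanging $\psi_1$ and $\psi_2$ replaces $f$ by $-f$, and the case $k=0$ is trivial. So let $k\ge1$ be an integer and $x=\zeta^2\ne0$. Then (\ref{e:L}) is equivalent to
\[
\psi_2''=(f^2-f'+x)\psi_2,\qquad f^2-f'=\frac{k(k-1)}{z^2}+\sum_{i\ge-1}v_iz^i ,
\]
where $\sum v_iz^i=-2kg/z-g'+g^2$. If $g_{2i}=0$ for $i<j$, then $v_{2i-1}=0$ for $i<j$ and $v_{2j-1}=-2(k+j)g_{2j}$. Hence the condition on $g$ means that $v_{-1}=v_1=\dots=v_{2k-3}=0$.

The exponents at $0$ are $1-k$ and $k$. A series $z^{1-k}\sum_{n\ge0}d_nz^n$ with $d_0=1$ is a solution if and only if
\[
-n(2k-1-n)d_n=\rho_n:=xd_{n-2}+\sum_{i=-1}^{n-2}v_id_{n-2-i},\qquad d_{-1}=0 .
\]
By the Frobenius theory, all solutions are single-valued if and only if $\rho_{2k-1}=0$. If $v_{-1}=v_1=\dots=v_{2k-3}=0$, then $\rho_n=0$ for all odd $n\le 2k-1$, as required.

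Otherwise, let $v=v_{2j-1}$, $j\le k-1$, be the first non-zero coefficient of odd index. Then $\rho_{2m+1}=0$ for $m<j$. By induction on the index, for $m\le k-1$ and up to terms of lower degree in $x$,
\[
d_{2m}=\alpha_m(-x)^m+\cdots,\qquad \rho_{2m+1}=\beta_m\,v\,(-x)^{m-j}+\cdots\quad(m\ge j).
\]
Here $\alpha_0=\beta_j=1$ and
\[
\alpha_m=\frac{\alpha_{m-1}}{2m(2k-1-2m)},\qquad\beta_m=\alpha_{m-j}+\frac{\beta_{m-1}}{(2m-1)(2k-2m)} .
\]
All these numbers are positive. Thus $\rho_{2k-1}$ is a non-zero polynomial in $x$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t:local} (1).} For a solution $u$ of (\ref{e:SP}) and $\zeta\ne0$, put
\[
L=\frac{\partial u}2J+\zeta S,\qquad M=-\frac{\varepsilon^2}{8\zeta}A(e^u).
\]
We have $\partial M=[\frac12\partial u\,J,M]$ and $[S,A(e^u)]=-(e^u-e^{-u})J$. Therefore
\[
\bar\partial L-\partial M+[L,M]=\frac18\big(\Delta u+\varepsilon^2(e^u-e^{-u})\big)J=0 .
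\]
So the system $d\psi=(L\,dz+M\,d\bar z)\psi$ is flat. Since $u$ is smooth across $p_t$, its holonomy along a small circle $\partial D_r(p_t)$ is the identity.

Fix $r$ and $\zeta$, take $u=u_\varepsilon$ and let $\varepsilon\to0$. On the circle, $M\to0$ and $L\to fJ+\zeta S$ uniformly, where
\[
f=\tfrac12\partial u_*=-k/z+\tfrac12\partial H .
\]
Hence (\ref{e:L}) has trivial monodromy for all $\zeta\neq0$, and by continuity for $\zeta=0$. Lemma \ref{l:DG} gives (\ref{V}).

The divergence theorem gives $\varepsilon^2\int_{D_r}(e^{u_\varepsilon}-e^{-u_\varepsilon})\to8\pi k$. The Pohozaev identity reads
\[
2\varepsilon^2\int_{D_r}(e^u+e^{-u})=r\int_{\partial D_r}\Big(\varepsilon^2(e^u+e^{-u})+(\partial_ru)^2-\frac12|\nabla u|^2\Big).
\]
The limit of its right side is independent of $r$, because $u_*$ is harmonic. Letting $r\to0$ shows that it equals $16\pi k^2$. This proves (\ref{e:mass}). $\Box$

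\subsection{Exact Local Solutions}

Let $P\not\equiv0$ be meromorphic in a simply connected domain. We call $P$ \emph{free} if, for every $\zeta$, the solutions of
\begin{equation}\label{e:Psi}
\Psi'=\zeta\,\Psi A(P)
\end{equation}
are single-valued on the complement of the zeros and poles of $P$. A holomorphic function without zeros is free.

Suppose that $P$ has even order at $0$. The substitution $(P^{-1/2}\psi_1,P^{1/2}\psi_2)$ for a row of $\Psi$ turns (\ref{e:Psi}) into (\ref{e:L}) with $f=P'/(2P)$. So Lemma \ref{l:DG} decides whether $P$ is free near $0$. In particular, if $|P|^2=e^{\pm u_*}$ and (\ref{V}) holds, then $P$ is free.

\begin{lemma}\label{l:Darboux}
If $P$ is free, then $1/P$ is free, $P$ has a meromorphic primitive, and $P/Q^2$ is free for every primitive $Q$ of $P$.
\end{lemma}

\pf If $\Psi$ solves (\ref{e:Psi}), then $S\Psi S$ solves it for $1/P$. If $\Psi(z_0)=I$, the coefficient of $\zeta$ in $\Psi$ is $\int_{z_0}^zA(P)$, so $P$ has no residues. Finally, for $\zeta\ne0$, multiplying out shows that
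\begin{equation}\label{e:T}
T=\begin{pmatrix}Q&0\\-1/\zeta&1/Q\end{pmatrix}\quad\mbox{satisfies}\quad T'+\zeta A(P)T=\zeta\,TA(P/Q^2).
\end{equation}
Thus $\Psi T$ is a single-valued fundamental solution for $P/Q^2$. $\Box$

\medskip
A \emph{chain} in a disc is a sequence $P_0,\dots,P_\kappa$ in which $P_0$ is holomorphic without zeros and
\begin{equation}\label{e:up}
Q_j'=\frac1{P_{j-1}},\qquad P_j=\frac1{P_{j-1}Q_j^2}.
\end{equation}
By Lemma \ref{l:Darboux}, all the $P_j$ are meromorphic and free, whatever the integration constants.

Conversely, let $P$ be free with a pole of order $2\kappa$ at $0$. By the same lemma and induction, (\ref{e:down}) defines free functions $P_j$ of order $-2j$ and functions $R_j$ of order $1-2j$. In a small disc these form a chain, with $Q_j=-1/R_j$.

To pass from $P$ to a solution of (\ref{e:SP}) we use the Iwasawa factorization; see \cite[Theorem 8.1.1]{PS} and \cite[Section 2]{DPW}. Let $\mathcal G$ be the group of smooth maps $\Phi:\{|\lambda|=1\}\to SL_2(\C)$ with $\Phi(-\lambda)=J\Phi(\lambda)J$.

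\begin{theorem}[\cite{PS,DPW}]\label{t:Iw}
Each $\Phi\in\mathcal G$ is uniquely a product $EB$ of elements of $\mathcal G$ such that $E$ takes values in $SU(2)$ and $B$ extends holomorphically to $|\lambda|<1$ with $B(0)=\operatorname{diag}(b,1/b)$, $b>0$. The factors depend smoothly on $\Phi$.
\end{theorem}

\begin{lemma}\label{l:exact}
Let $P$ be free and $\varepsilon\ne0$. Let $\Phi(z)\in\mathcal G$ solve (\ref{e:Psi}) with $\zeta=\eta/\lambda$. With $b(z)$ as in Theorem \ref{t:Iw}, set
\[
u[\Phi,P]=\ln|P|^2+4\ln b .
\]
\begin{itemize}
\item[$(1)$] This function solves (\ref{e:SP}) away from the zeros and poles of $P$.
\item[$(2)$] It extends to a smooth solution in any disc in which $P$ or $1/P$ is the last term of a chain.
\end{itemize}
\end{lemma}

\pf (1) Since $E=\Phi B^{-1}$ and $\bar\partial\Phi=0$,
\[
E^{-1}\partial E=\frac\eta\lambda BA(P)B^{-1}-\partial B\,B^{-1},\qquad E^{-1}\bar\partial E=-\bar\partial B\,B^{-1}.
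\]
Unitarity gives $E^{-1}\partial E=-(E^{-1}\bar\partial E)^*$ on $|\lambda|=1$. Comparing Fourier coefficients in $\lambda$, we find
\[
E^{-1}\partial E=(\partial\ln b)J+\frac\eta\lambda A(b^2P),\qquad E^{-1}\bar\partial E=-(\bar\partial\ln b)J-\eta\lambda A(b^2P)^* .
\]
The $\lambda^0$ term of the compatibility condition for these two equations is
\[
2(\partial\bar\partial\ln b)J=-\eta^2[A(b^2P),A(b^2P)^*]=-\eta^2(e^u-e^{-u})J .
\]
As $\Delta u=16\,\partial\bar\partial\ln b$ and $8\eta^2=\varepsilon^2$, this is (\ref{e:SP}).

(2) Conjugation by $S$ replaces $b$ by $1/b$, so $u[S\Phi S,1/P]=-u[\Phi,P]$. Where $Q\ne0,\infty$, the matrix (\ref{e:T}) with $\zeta=\eta/\lambda$ lies in $\mathcal G$. It is a polynomial in $\lambda$ and equals $\operatorname{diag}(Q,1/Q)$ at $\lambda=0$. Hence passing from $\Phi$ to $\Phi T$ replaces $b$ by $b|Q|$, and
\[
u[\Phi T,P/Q^2]=u[\Phi,P].
\]
Apply these two identities along the chain. Outside a discrete set we get $u[\Phi,P]=\pm u[\Phi_0,P_0]$, where $\Phi_0\in\mathcal G$ solves (\ref{e:Psi}) for $P_0$. That equation has holomorphic coefficients, so $\Phi_0$ extends to the whole disc. By (1), $u[\Phi_0,P_0]$ is a smooth solution there. $\Box$

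\medskip
\noindent{\bf Proof of Theorem \ref{t:local} (2).} Since $O$ is simply connected and $k_t\in\Z$, there is a meromorphic $P$ in $O$ with $|P|^2=e^{u_*}$. It is free by (\ref{V}). Let $\Psi(z,\zeta)$ solve (\ref{e:Psi}) with $\Psi(z_0,\zeta)=I$ at a regular point $z_0$, and put
\begin{equation}\label{e:Phi}
\Phi(z)(\lambda)=\Psi(z,\eta/\lambda).
\end{equation}
Then $\Phi(z)\in\mathcal G$, because $A(P)$ is trace-free and anticommutes with $J$. Near each $p_t$, one of $P$ and $1/P$ ends a chain. By Lemma \ref{l:exact}, $u[\Phi,P]$ is a smooth solution in $O$. Away from the $p_t$, the function $b$ is smooth in $(z,\varepsilon)$ and equals $1$ at $\varepsilon=0$. This gives the convergence. $\Box$

\subsection{The Inner Solutions and Their Parameters}

Let $(p,k)$ satisfy (\ref{V}). Fix $t$, and let $\kappa$, $P$, $P_j$, $R_j$ be as in (\ref{e:down}). Choose $D=D_r(0)$ so small that all $z^{2j}P_j$ and $z^{2j-1}R_j$ are holomorphic and zero-free near $\overline D$. Put $\mathbb A=\{r/2\le|z|\le r\}$.

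Let $X$ be the real Banach space of holomorphic functions $\varphi\in C^{2,1/2}(\overline D)$ with $\varphi(0)\in\R$. We split it by frequency:
\[
X=X^I\oplus X^{II},\qquad X^I=\operatorname{span}_\C\{z,z^3,\dots,z^{2\kappa-1}\}.
\]
Here $X^{II}$ consists of the functions whose Taylor series omit these powers. We write $\varphi=\varphi^I+\varphi^{II}$ accordingly.

\begin{proposition}\label{p:inner}
For $(\varepsilon,\varphi,c)$ near $0$ in $\R\times X^{II}\times\C^\kappa$ there are functions $U(\varepsilon,\varphi,c)$ with the following properties.
\begin{itemize}
\item[$(1)$] For $\varepsilon\ne0$, $U$ is a smooth solution of (\ref{e:SP}) in $D$.
\item[$(2)$] $U$ is a smooth map into $C^{2,1/2}(\mathbb A)$, and $U\to\ln|P|^2$ in $C^1_{loc}(\overline D\setminus\{0\})$ as $(\varepsilon,\varphi,c)\to0$.
\item[$(3)$] $U(0,\varphi,0)=\ln|P|^2+2\re\varphi$, and the derivative of $U$ in $c$ at the origin is $c\mapsto2\re\sum_mc_mZ_m$.
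\end{itemize}
Each $Z_m$ is holomorphic in $D\setminus\{0\}$, with a pole of order $2m-1$ at $0$.
\end{proposition}

\pf Let $\mathcal A$ be the Banach algebra of functions in $C^{2,1/2}(\mathbb A)$ that are holomorphic in the interior. We define $\I$ on $\mathcal A$ by dropping the $z^{-1}$ term of the Laurent series and integrating the rest term by term. This is a bounded operator.

\step{Step 1. Deforming the chain.}
For $\varphi\in X^{II}$ the function $Pe^\varphi$ is free by Lemma \ref{l:DG}. Apply (\ref{e:down}) to it and call the results $P_j^\varphi$, $R_j^\varphi$. These are built from $\I$, products and inverses, so they depend analytically on small $\varphi$ as elements of $\mathcal A$. By the maximum principle and induction, $z^{2j-1}R^\varphi_j$ and $z^{2j}P_j^\varphi$ remain holomorphic and zero-free in $D$.

Now go back up with new constants:
\[
\hat P_0=P_0^\varphi,\qquad\hat Q_j=\I(1/\hat P_{j-1})+c_j,\qquad\hat P_j=\frac1{\hat P_{j-1}\hat Q_j^2}.
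\]
For $c=0$ we have $\hat Q_j=-1/R_j^\varphi$, because the latter function is a primitive of $1/P^\varphi_{j-1}$ that vanishes at $0$. Hence $\hat P_\kappa=Pe^\varphi$ when $c=0$. For small $(\varphi,c)$, the $\hat P_j$ and $\hat Q_j$ are invertible in $\mathcal A$ and depend analytically on the parameters. By Lemma \ref{l:Darboux} and induction, $\I$ never meets a $z^{-1}$ term, and the $\hat P_j$ extend to a chain in $D$.

Differentiating $\ln\hat P_j$ with respect to $c_m$ at $(\varphi,c)=0$ gives $0$ for $j<m$ and the recursion (\ref{e:Z}) for $j\ge m$. The integrands in (\ref{e:Z}) have no residue, being derivatives of functions with zero period. So $Z_m^{(j)}$ is meromorphic in $D$ with its only pole at $0$. The order of $Z^{(m)}_m$ is $s=1-2m$. Step $j>m$ multiplies the coefficient of $z^s$ by
\[
\frac{2j-1-s}{2j-1+s}\ne0 ,
\]
so the order is preserved.

\step{Step 2. The definition of $U$.}
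Define $\Phi$ by (\ref{e:Phi}) for $\hat P_\kappa$, with $z_0=3r/4$, and put $U=u[\Phi,\hat P_\kappa]$. Lemma \ref{l:exact} gives (1). At $\varepsilon=0$ we have $U=\ln|\hat P_\kappa|^2$, so Step 1 gives (3).

\step{Step 3. Smooth dependence.}
Let $\mathcal W$ be the Banach algebra of matrix series $Y=\sum_{n\in\Z}Y_n\lambda^n$ with $Y(-\lambda)=JY(\lambda)J$ and $\sum\|Y_n\|_{C^{2,1/2}(\mathbb A)}<\infty$. We have $\Phi=\sum_{n\ge0}(\eta/\lambda)^n\Psi_n$, where $\Psi_0=I$ and $\Psi_n$ is $\I(\Psi_{n-1}A(\hat P_\kappa))$ minus its value at $z_0$. This is a Neumann series. So $\Phi\in\mathcal W$ depends analytically on small $(\varepsilon,\varphi,c)$, and $\Phi=I$ at $\varepsilon=0$.

Consider $B\mapsto B^*B$ on the elements of $\mathcal W$ with no negative powers and with real diagonal constant term. Its derivative at $I$ is $Y\mapsto Y+Y^*$, an isomorphism onto the self-adjoint elements. Hence $B^*B=\Phi^*\Phi$ has a solution $B$ near $I$ that depends smoothly on the parameters.

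Let $\tilde B$ be the factor in Theorem \ref{t:Iw}. Then $B\tilde B^{-1}$ is holomorphic and invertible in the unit disc and unitary on the circle. By reflection and Liouville's theorem it is constant. Its value at $0$ is positive diagonal, so $B=\tilde B$. Thus $b$, and with it $U$, is a smooth map into $C^{2,1/2}(\mathbb A)$. The same argument applies on $\{r'\le|z|\le r\}$ for any $r'\in(0,r/2)$, once the parameters are small enough. This proves (2). $\Box$

\subsection{The Reduction Scheme}

We restore the index $t$ and take the closed discs $\overline D_t$ disjoint and inside $\Omega$. Put $\Omega^o=\Omega\setminus\bigcup_t\overline D_t$. For small $\varepsilon$, $\varphi=(\varphi_t)\in\prod_tX_t$ and $c\in\C^K$, define
\begin{equation}\label{e:in}
u_t^{in}=\sigma_t\big(U_t(\varepsilon,\varphi_t^{II},c_t)+2\re\varphi_t^I\big)\quad\mbox{in }D_t .
\end{equation}
For $\varepsilon\neq0$ this is an exact solution when $\varphi^I_t=0$.

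Let $u^{out}\in C^{2,1/2}(\overline{\Omega^o})$ be the solution of (\ref{e:SP}) near $u_*$ that vanishes on $\partial\Omega$ and equals $u_t^{in}$ on $\partial D_t$. At $\varepsilon=0$ this is the Dirichlet problem for $\Delta$. So the implicit function theorem provides $u^{out}$ as a smooth function of the parameters.

\begin{proposition}\label{p:red}
There is a smooth map $\varphi(\varepsilon,c)$ near $0$, with $\varphi(0,0)=0$, for which $u^{out}$ and $u^{in}_t$ have the same normal derivative on every $\partial D_t$.
\end{proposition}

\pf The map
\[
\mathcal J(\varepsilon,\varphi,c)=\big(\partial_ru_t^{in}-\partial_ru^{out}\big)_t\in\prod_tC^{1,1/2}(\partial D_t)
\]
is smooth and vanishes at the origin. By Proposition \ref{p:inner} (3), $u^{in}_t=u_*+2\sigma_t\re\varphi_t$ when $\varepsilon=0$ and $c=0$. Hence the derivative of $\mathcal J$ in $\varphi$ at the origin is the isomorphism of Lemma \ref{l:jump}. The implicit function theorem applies. $\Box$

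\section{The Finite-dimensional Problem and Proofs of the Main Results}

\subsection{Proof of Theorem \ref{t:main}}

It remains to solve the $K$ complex equations
\begin{equation}\label{e:fd}
\varphi^I(\varepsilon,c)=0 .
\end{equation}
Let a dot denote the derivative at $(\varepsilon,c)=0$ in a direction $c$, with $\varphi=\varphi(\varepsilon,c)$. By (\ref{e:in}) and Proposition \ref{p:inner} (3),
\[
\dot u_t^{in}=2\sigma_t\re\Big(\dot\varphi_t+\sum_mc_{t,m}Z_{t,m}\Big).
\]
The function $\dot u^{out}$ is harmonic and vanishes on $\partial\Omega$. It has the same Cauchy data as $\dot u_t^{in}$ on $\partial D_t$. Together these functions therefore form $v_{\tilde c}$, where $\tilde c_{t,m}=2\sigma_tc_{t,m}$. Consequently
\[
\sigma_t\,\partial^{2j-1}\dot\varphi_t(p_t)=(\mathcal M\tilde c)_{t,j},\qquad j=1,\dots,|k_t|.
\]
By $(A)$, the map $c\mapsto\dot\varphi^I$ is invertible. So (\ref{e:fd}) has a solution $c(\varepsilon)$ with $c(\varepsilon)\to0$.

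For this choice and $\varepsilon>0$, the functions $u^{out}$ and $u_t^{in}$ solve (\ref{e:SP}) and fit together in $C^1$. They define a weak, hence smooth, solution of (\ref{e:D}). Convergence follows from Proposition \ref{p:inner} (2) and the continuity of $u^{out}$ in the parameters. Theorem \ref{t:local} (1) gives (\ref{e:mass}). $\Box$

\subsection{Proof of Corollary \ref{c:one}}

For $N=1$ and an integer $k\ge1$, condition (\ref{V}) says
\begin{equation}\label{e:V1}
\partial_z^{2j-1}\gamma(z,p)\big|_{z=p}=0,\qquad j=1,\dots,k .
\end{equation}

(1) Symmetry is sufficient by \cite{GP}. Conversely, suppose that there are one-point blowup solutions with multiplicities tending to infinity. Their blowup points are critical points of $\gamma(p,p)$. They stay in a compact subset of $\Omega$, since the gradient of this function blows up at $\partial\Omega$. A limit point, which we take to be $0$, satisfies (\ref{e:V1}) for all $j$.

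Since $\gamma(\cdot,0)$ is real and harmonic, it is even near $0$. Hence $G(z,0)=G(-z,0)$ in the component $\Omega'$ of $\Omega\cap(-\Omega)$ that contains $0$. At a point $z\in\partial\Omega'\cap\Omega$ we would have $G(z,0)>0=G(-z,0)$. So there is no such point, and $\Omega=\Omega'\subset-\Omega$. Thus $\Omega=-\Omega$.

(2) Take $p=0$ and let $w(z)$ be the inverse of $F$. Then $\gamma(z,0)=-\frac1{2\pi}\ln|w(z)/z|$. So (\ref{e:V1}) says that $w(z)$ is odd modulo $z^{2k+2}$. This holds if and only if $F$ is odd modulo $w^{2k+2}$, which is (\ref{e:even}).

Assume (\ref{e:even}) and take $P=w^{-2k}$. The leading coefficients of $P_j$ and $R_j$ are fixed non-zero numbers. Hence each Laurent coefficient of $Z_m$ is a polynomial in finitely many $a_n$. If $\sum_{n\ge1}\beta_nw^{-n}$ is the principal part of $\sum c_mZ_m$ in the variable $w$, then
\[
v_c=\re\sum_{n\geq1}\big(\beta_nw^{-n}-\bar\beta_nw^n\big).
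\]
So $\Pi_k=\det_\R\mathcal M$ is a polynomial of the stated kind.

For the disc, $w=z$ and $Z_m=q_mz^{1-2m}$ with $q_m\ne0$. Then $(\mathcal Mc)_j=-\frac12(2j-1)!\,\overline{q_jc_j}$, so $\Pi_k(0)\ne0$. Theorem \ref{t:main} completes the proof. $\Box$

\subsection{Proof of Theorem \ref{t:generic}}

Fix $N$, non-zero integers $k_t$ with $|k_1|\ge2$, and a compact set $\mathcal K$ of $N$-tuples of distinct points of $\Omega_0$. Condition (\ref{V}) implies the vanishing of
\[
\mathcal E(\Omega,p)=\big(\partial H_1(p_1),\dots,\partial H_N(p_N),\partial^3H_1(p_1)\big)\in\C^{N+1}.
\]
The set of $\theta$ for which $\mathcal E(\theta(\Omega_0),\cdot)$ has no zero in $\theta(\mathcal K)$ is open. Countably many choices of $(N,k,\mathcal K)$ cover all cases. By Theorem \ref{t:local} (1) and Baire's theorem, it suffices to prove that this set is dense.

Let $\Omega=\theta(\Omega_0)$. Deform it by a smooth vector field $\xi$ that is supported near $\partial\Omega$, away from all points occurring in $\theta(\mathcal K)$. By Hadamard's formula, each $H_t$ varies by the harmonic function with boundary values $-(\xi\cdot\nu)\partial_\nu u_*$.

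We claim that, for each $p\in\theta(\mathcal K)$, the resulting variations of $\mathcal E$ fill $\C^{N+1}$. If not, they are annihilated by a functional
\[
\ell(h)=\re\Big(\sum_t\beta_t\partial h(p_t)+\beta_0\partial^3h(p_1)\Big),\qquad\beta\ne0 .
\]
Put $\Gamma(y)=\ell(G(\cdot,y))$. Green's formula gives $\partial_\nu\Gamma\,\partial_\nu u_*=0$ on $\partial\Omega$. So one of $\Gamma$ and $u_*$ has zero Cauchy data on a boundary arc, and it vanishes identically by unique continuation. This is impossible, since both functions have singularities.

By compactness there are fields $\xi_1,\dots,\xi_n$ such that
\[
(s,p)\mapsto\mathcal E\Big(\big(\mathrm{id}+\sum_is_i\xi_i\big)(\Omega),p\Big)
\]
is a submersion near $\{0\}\times\theta(\mathcal K)$. Its zero set is empty or a manifold of dimension $n+2N-2(N+1)=n-2$. The projection of this set to the variable $s\in\R^n$ has measure zero. Density follows. $\Box$

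\subsection{Proof of Theorem \ref{t:split}}

Let $F:\D\to\Omega$ be a conformal map. After a dilation, $F'(0)=1$. For $\tau\in[0,1]$ put $h_\tau(z)=|F'(\tau z)|^2$ and consider
\begin{equation}\label{e:tau}
-\Delta u=\varepsilon^2h_\tau(e^u-e^{-u})\mbox{ in }\D,\qquad u=0\mbox{ on }\partial\D .
\end{equation}
Write $m_\pm(u)=\varepsilon^2\int_\D h_\tau e^{\pm u}$. For $\tau=1$ this is (\ref{e:D}), with the same masses.

\step{Step 1. Reduction to radial solutions.}
Let $\mathcal U$ be the set of $u\in C_0(\overline\D)$ with $|m_\pm(u)-4\pi k(k\pm1)|<1$ for both signs. By Lemma \ref{l:comp} (2), for small $\varepsilon$ and all $\tau$ no solution lies on $\partial\mathcal U$. By Lemma \ref{l:comp} (1), the solutions in $\mathcal U$ are bounded, uniformly in $\tau$ and locally uniformly in $\varepsilon>0$. So the Leray--Schauder degree of (\ref{e:tau}) in $\mathcal U$, intersected with a large ball, is independent of $\tau$ and of small $\varepsilon$.

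For $\tau=0$ the problem is invariant under rotations. The degree of an $S^1$-equivariant compact perturbation of the identity, on a bounded invariant open set with no zeros on its boundary, equals the degree of its restriction to the fixed subspace \cite{Wa,IV}. It is therefore enough to show that the degree among radial functions is odd.

\step{Step 2. The masses of radial solutions.}
For $a\ne0$ let $W(r;a)$ solve
\[
W''+W'/r+e^W-e^{-W}=0,\qquad W(0)=a,\quad W'(0)=0 .
\]
By Sturm comparison with the Bessel function $J_0(\sqrt2r)$, it has infinitely many zeros $r_1(a)<r_2(a)<\cdots$, and each $r_j$ is bounded in $a$. The zeros are simple, so $r_j$ is smooth. It is even in $a$ and has a positive limit as $a\to0$. The non-zero radial solutions are the functions $W(\varepsilon|z|;a)$ with $r_j(a)=\varepsilon$ for some $j$.

Put $s_j=r_j|W'(r_j)|$ and $r_0=s_0=0$. Multiply the equation by $r$ and by $r^2W'$, and integrate. This gives
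\[
s_j+s_{j-1}=\int_{r_{j-1}}^{r_j}|e^W-e^{-W}|\,r\,dr,\qquad s_j^2-s_{j-1}^2=4\int_{r_{j-1}}^{r_j}(e^W+e^{-W}-2)\,r\,dr .
\]
Hence $s_j>s_{j-1}$ and
\begin{equation}\label{e:s}
4-\frac{4r_j^2}{s_j+s_{j-1}}\le s_j-s_{j-1}\le4 .
\end{equation}
In particular $s_j\le4j$, so the masses in the disc of radius $r_j$ are bounded independently of $a$. Lemma \ref{l:comp} (1), with $\varepsilon=r_j(a)$, now shows that $r_j(a)\to0$ as $a\to\infty$.

In this limit $W(e^{-a/2}r;a)-a\to-2\ln(1+r^2/8)$ in $C^1_{loc}$. As $-rW'$ increases on $(0,r_1)$, we get $\liminf s_1\ge4$. Then (\ref{e:s}) gives $s_j\to4j$. The mass of the $j$-th nodal region therefore tends to $8\pi(2j-1)$. A solution with $j$ nodal regions, the outer one positive, has $m_\pm\to4\pi j(j\pm1)$.

\step{Step 3. Completing the proof.}
For small $\varepsilon$ we have $0\notin\mathcal U$. Every non-zero radial solution has $r_1(a)\le\varepsilon$, so $|a|$ is large. If it has more than $k$ nodal regions, its total mass is at least $8\pi(k+1)^2-o(1)$. By Step 2, the radial solutions in $\mathcal U$ are exactly those with $k$ nodal regions and positive outer region. They correspond bijectively to the roots $|a|$ of $r_k=\varepsilon$.

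By Sard's theorem we may take $\varepsilon$ to be a small regular value of $r_k$. The limits of $r_k$ at $0$ and $\infty$ show that the number of roots is odd. At each root $\partial_aW(\varepsilon;a)=-W'(\varepsilon;a)r_k'(a)\ne0$. So the solution is non-degenerate among radial functions and has index $\pm1$. The degree is odd.

Thus, for all small $\varepsilon$, (\ref{e:tau}) with $\tau=1$ has a solution in $\mathcal U$. By Lemma \ref{l:comp} (2) its masses tend to $4\pi k(k\pm1)$, and along subsequences they concentrate at finitely many interior points. In a generic domain, Theorem \ref{t:generic} and (\ref{e:mass}) show that each point carries $(8\pi,0)$ or $(0,8\pi)$. This gives the number of points of each sign. By (\ref{V}) they form a critical point of the Hamiltonian. $\Box$

\appendix

\section{The Invertibility of the Jump Operator}

\begin{lemma}\label{l:jump}
For $\varphi\in\prod_tX_t$, let $v\in C(\overline\Omega)$ equal $2\sigma_t\re\varphi_t$ in $D_t$, be harmonic in $\Omega^o$, and vanish on $\partial\Omega$. The map that sends $\varphi$ to the jumps of $\partial_rv$ across the circles is an isomorphism onto $\prod_tC^{1,1/2}(\partial D_t)$.
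\end{lemma}

\pf The map is bounded by Schauder estimates. If the jumps vanish, then $v$ is harmonic in $\Omega$. So $v=0$, and $\varphi=0$ because $\varphi_t(p_t)$ is real.

Given $j_t\in C^{1,1/2}(\partial D_t)$, the single layer potential $v=\sum_t\int_{\partial D_t}G(\cdot,y)j_t(y)\,ds$ has these jumps. It is of class $C^{2,1/2}$ up to each circle from both sides. By the Cauchy--Riemann equations, its harmonic conjugate in $D_t$ has the same regularity. Hence $v=2\sigma_t\re\varphi_t$ in $D_t$ for some $\varphi_t\in X_t$. $\Box$

\section{A Compactness Lemma}

The symmetrization argument below is that of Ohtsuka and Suzuki \cite{OS}.

\begin{lemma}\label{l:comp}
Let $u_n$ solve (\ref{e:tau}) with $\tau_n\to\tau$, $\varepsilon_n\to\varepsilon_*\ge0$ and $m_\pm(u_n)\le C$. After passing to a subsequence, the following hold.
\begin{itemize}
\item[$(1)$] If $\varepsilon_*>0$, then $u_n$ is uniformly bounded.
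\item[$(2)$] If $\varepsilon_*=0$, then $\varepsilon_n^2h_{\tau_n}e^{\pm u_n}$ converge on $\overline\D$ to finite sums of Dirac masses at interior points, with weights in $8\pi\Z$. Away from these points $u_n$ converges in $C^1_{loc}$.
\end{itemize}
\end{lemma}

\pf Extend $u_n$ to $|z|<2$ by $u_n(z)=-u_n(1/\bar z)$. The equation persists, with a coefficient $h_n$ equal to $|z|^{-4}h_{\tau_n}(1/\bar z)$ outside $\D$. The functions $\ln h_n$ are uniformly Lipschitz. Put
\[
\omega_n=\varepsilon_n^2h_n(e^{u_n}-e^{-u_n}),\qquad e_n=\varepsilon_n^2h_n(e^{u_n}+e^{-u_n}).
\]
Both $u_n$ and $e_n$ are bounded in $L^1$. We may assume that $\varepsilon_n^2h_ne^{\pm u_n}$ converge as measures.

Let $\Sigma$ be the finite set where the limit of $e_n$ has an atom of mass at least $2\pi$. Near any other point, $e^{|u_n|}$ is bounded in $L^{3/2}$ by \cite[Theorem 1]{BM}. Thus a subsequence of $u_n$ converges in $C^1_{loc}$ off $\Sigma$ to a function $u_\infty$.

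Take a point of $\Sigma$ as the origin, and let $\mu_\pm$ be the two atoms there. Let $\xi(x)=x\chi(x/r)$, where $\chi$ is a cut-off function supported in $\D$ and equal to $1$ in $D_{1/2}$. Test the identity $\omega_n\nabla u_n=\nabla e_n-e_n\nabla\ln h_n$ with $\xi$. In a fixed disc, write $u_n$ as the Newtonian potential of $\omega_n$ plus a harmonic function, which has locally bounded gradient. We obtain
\[
\frac1{4\pi}\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\,\omega_n(x)\omega_n(y)\,dx\,dy=\int e_n\operatorname{div}\xi+O(r).
\]
The kernel is bounded uniformly in $r$. It equals $1$ on $D_{r/2}\times D_{r/2}$, and it is $O(\sqrt r)$ if either point lies outside $D_{\sqrt r}$. The mass of $e_n$ in $D_{\sqrt r}\setminus D_{r/2}$ tends to $0$ as $n\to\infty$ and then $r\to0$. Therefore
\[
(\mu_+-\mu_-)^2=8\pi(\mu_++\mu_-).
\]
On the circle of reflection we have $\mu_+=\mu_-$, so $\Sigma$ does not meet it. At the points of $\Sigma$ we get $|\mu_+-\mu_-|\ge8\pi$.

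Suppose that $\varepsilon_*>0$. Then $e^{|u_\infty|}$ is integrable by Fatou's lemma. Around a point of $\Sigma$, the circular means of $u_\infty$ or of $-u_\infty$ exceed $3\ln(1/r)$ for small $r$. By Jensen's inequality this contradicts integrability. Hence $\Sigma=\emptyset$, which proves (1).

Suppose that $\varepsilon_*=0$. Then the limit measures are supported in $\Sigma$, and $u_\infty$ is harmonic with logarithmic poles. Let $F_\tau(z)=\int_0^zF'(\tau w)\,dw$. These maps are univalent in $\D$, depend continuously on $\tau$, and satisfy $|F_\tau'|^2=h_\tau$. So $u_n\circ F_{\tau_n}^{-1}$ solves (\ref{e:SP}). Theorem \ref{t:local} (1) gives $\mu_\pm=4\pi k(k\pm1)$ with $k\in\Z$, which proves (2). $\Box$

\begin{thebibliography}{99}\small

\bibitem{AM} M. Adler, J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, Comm. Math. Phys. 61 (1978).

\bibitem{BaPa} S. Baraket, F. Pacard, Construction of singular limits for a semilinear elliptic equation in dimension 2, Calc. Var. PDE 6 (1998).

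\bibitem{BP07} D. Bartolucci, A. Pistoia, Existence and qualitative properties of concentrating solutions for the sinh-Poisson equation, IMA J. Appl. Math. 72 (2007).

\bibitem{BP15} T. Bartsch, A. Pistoia, Critical points of the $N$-vortex Hamiltonian in bounded planar domains and steady state solutions of the incompressible Euler equations, SIAM J. Appl. Math. 75 (2015).

\bibitem{BPW} T. Bartsch, A. Pistoia, T. Weth, $N$-vortex equilibria for ideal fluids in bounded planar domains and new nodal solutions of the sinh-Poisson and the Lane--Emden--Fowler equations, Comm. Math. Phys. 297 (2010).

\bibitem{BatP} L. Battaglia, A. Pistoia, A unified approach of blow-up phenomena for two-dimensional singular Liouville systems, arXiv:1607.00427.

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. PDE 16 (1991).

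\bibitem{CLZ} Z. Cheng, H. Li, L. Zhang, Construction of blowup solutions for Liouville systems, arXiv:2503.07467.

\bibitem{DWZ} T. D'Aprile, J. Wei, L. Zhang, Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations, arXiv:2610.10968.

\bibitem{DH} J. Dorfmeister, G. Haak, Meromorphic potentials and smooth surfaces of constant mean curvature, Math. Z. 224 (1997).

\bibitem{DPW} J. Dorfmeister, F. Pedit, H. Wu, Weierstrass type representation of harmonic maps into symmetric spaces, Comm. Anal. Geom. 6 (1998).

\bibitem{DG} J. J. Duistermaat, F. A. Gr\"unbaum, Differential equations in the spectral parameter, Comm. Math. Phys. 103 (1986).

\bibitem{EW} P. Esposito, J. Wei, Non-simple blow-up solutions for the Neumann two-dimensional sinh-Gordon equation, Calc. Var. PDE 34 (2009).

\bibitem{GP} M. Grossi, A. Pistoia, Multiple blow-up phenomena for the sinh-Poisson equation, Arch. Ration. Mech. Anal. 209 (2013).

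\bibitem{HZ} Z. Hu, M. Zhu, Blow-up solutions for general Toda systems on Riemann surfaces, arXiv:2602.04777.

\bibitem{IV} J. Ize, A. Vignoli, Equivariant Degree Theory, de Gruyter, 2003.

\bibitem{JWY} A. Jevnikar, J. Wei, W. Yang, Classification of blow-up limits for the sinh-Gordon equation, Differential Integral Equations 31 (2018).

\bibitem{JWYZ} J. Jost, G. Wang, D. Ye, C. Zhou, The blow up analysis of solutions of the elliptic sinh-Gordon equation, Calc. Var. PDE 31 (2008).

\bibitem{JM} G. Joyce, D. Montgomery, Negative temperature states for the two-dimensional guiding-centre plasma, J. Plasma Phys. 10 (1973).

\bibitem{MPW} M. Musso, A. Pistoia, J. Wei, New blow-up phenomena for $SU(n+1)$ Toda system, J. Differential Equations 260 (2016).

\bibitem{OS} H. Ohtsuka, T. Suzuki, Mean field equation for the equilibrium turbulence and a related functional inequality, Adv. Differential Equations 11 (2006).

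\bibitem{PS} A. Pressley, G. Segal, Loop Groups, Oxford University Press, 1986.

\bibitem{Sp} J. Spruck, The elliptic sinh Gordon equation and the construction of toroidal soap bubbles, Lecture Notes in Math. 1340, Springer, 1988.

\bibitem{Ve} A. P. Veselov, On Stieltjes relations, Painlev\'e-IV hierarchy and complex monodromy, J. Phys. A 34 (2001).

\bibitem{Wa} Z.-Q. Wang, Symmetries and the calculations of degree, Chinese Ann. Math. Ser. B 10 (1989).

\bibitem{We} H. C. Wente, Counterexample to a conjecture of H. Hopf, Pacific J. Math. 121 (1986).

\end{thebibliography}
\end{document}
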